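\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\mC}{\mathbb C}
\newcommand{\mP}{\mathbb P}
\newcommand{\mG}{\mathbb G}
\newcommand{\mT}{\mathbb T}
\newcommand{\mD}{\mathbb D}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\sO}{\mathcal O}
\newcommand{\sL}{\mathcal L}
\newcommand{\sN}{\mathcal N}
\newcommand{\sY}{\mathcal Y}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\bw}[1]{{\textstyle\bigwedge^{#1}}}

\begin{document}

\begin{center}
\textbf{\Large Bitangents to a quartic surface\\ and deformations in the large}
\end{center}
\begin{center}
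Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quote}\small
Abstract. We classify the surfaces which are deformation equivalent to the surface of bitangent lines of a quartic. They form three families: the EPW surfaces, the surfaces of bitangents, and a family attached to plane sextics. All of them are unobstructed, with very ample canonical bundle and ample cotangent bundle. Infinitesimal Torelli fails exactly for the surfaces of bitangents, and for these local Torelli fails too.
\end{quote}

\section{Introduction}

All varieties are complex.

A curve is determined by its periods, and since Griffiths \cite{G} one asks how much of this survives for surfaces of general type. The first test is the \emph{infinitesimal Torelli property} (iTp). For a regular surface $S$ it requires the cup product
\begin{equation}\label{cup}
H^1(S,T_S)\to\Hom\bigl(H^0(S,\Omega^2_S),H^1(S,\Omega^1_S)\bigr)
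\end{equation}
to be injective. It implies that the period map is injective on the Kuranishi space.

The bitangents of a smooth quartic $X\subset\mP^3$ without lines form a smooth surface $S$ with $q=0$, $p_g=45$, $K^2=360$ and $c_2=192$, studied by Tihomirov \cite{T} and Welters \cite{W}. Corvaja and Zucconi \cite{CZ} proved that $S$ has no rational curves, that $K_S$ is very ample with an image which is not $2$-normal, and that $h^1(S,T_S)=20$. They also found a nonzero class $\xi$ in the kernel of \eqref{cup}.

Quartics have only $19$ moduli. The missing parameter comes from the \emph{EPW surfaces}, the singular loci of the sextic fourfolds studied by O'Grady \cite{OG1}: Ferretti \cite{F} showed that they specialise to $S$. Ciliberto, Verra and Zucconi \cite{CVZ} proved that $S$ is unobstructed for general $X$, that \eqref{cup} is then injective on the $19$ directions coming from quartics, and that EPW sextics birationally parametrise an irreducible component of the moduli space of polarised surfaces. Debarre and Kuznetsov \cite{DK2} related the periods of EPW surfaces to those of Gushel--Mukai threefolds, whose differential was computed in \cite{DIM}.

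These results describe a dense part of one irreducible component. We determine the whole connected component. For this a third family is needed. Let $C\subset\mP^2$ be a smooth sextic with no tritangent, that is, with no line on which its equation is a square. The \emph{surface of triads} of $C$ parametrises the unordered pairs $\{D,D'\}$ of effective divisors of degree $3$ such that $D+D'$ is cut by a line. It is a cover of degree $10$ of the dual plane.

\medskip

\noindent{\bf Main Theorem.} {\it Let $\mathfrak M$ be the connected component of the moduli space of surfaces of general type which contains the surfaces of bitangents.
\begin{enumerate}
\item $\mathfrak M$ is irreducible of dimension $20$. It is the disjoint union of three loci: the smooth EPW surfaces, the surfaces of bitangents of smooth quartics without lines, and the surfaces of triads of smooth plane sextics without tritangents.
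\item Every surface $S$ of $\mathfrak M$ has very ample canonical bundle and ample cotangent bundle, so it has no rational or elliptic curves. Its Kuranishi space is smooth of dimension $h^1(S,T_S)=20$.
\item A surface of $\mathfrak M$ fails iTp if and only if it is a surface of bitangents. In that case the kernel of \eqref{cup} is exactly $\mC\xi$, and the period map is not injective on any neighbourhood of the origin of the Kuranishi space.
\end{enumerate}}

\medskip

See Theorem \ref{positive}, Section \ref{inf} and Theorem \ref{closed}. The proof is assembled in \S\ref{end}.

The main point is that the union of the three families is closed. The tangent bundle theorem equips the double cover of an EPW surface with a holomorphic $1$-form with values in $\bw3\mC^6$. Given a degeneration, we apply semistable reduction to this form rather than to the sextic. The limit form is closed, which imposes strong conditions on the projective differential geometry of the limit surface. Classical theorems of Morin and C. Segre then leave only the three families.

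Section \ref{three} contains the constructions. The degeneration in \S\ref{degen} is modelled on Shah's treatment of the triple conic \cite{Sh}, and for quartics it recovers Ferretti's result. The ten splittings of a line section of $C$ are the even theta characteristics of a curve of genus $2$, so the third family is close in spirit to the degeneration of antisymplectic involutions in \cite{FMOS}. Tangent bundle theorems in this setting go back to \cite{T}, \cite{W} and Logachev \cite{L}.

\section{Notation}

\begin{enumerate}
\item $\mP(V)$ is the space of lines of a vector space $V$ of dimension $6$. A volume form makes $\bw3V$ symplectic. We put $F_v=v\wedge\bw2V$.
\item A decomposable vector $W\in\bw3V$ and the corresponding subspace of $V$, or plane of $\mP(V)$, have the same name. The tangent space at $W$ to the cone of decomposable vectors is $\mT_W=\bw2W\wedge V$.
\item The Lagrangians $F_v$, $\mT_W$ and $\bw3V_5$, where $V_5\subset V$ is a hyperplane, are called \emph{elementary}.
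\item A subspace of $\bw3V$ is \emph{unstable} if it lies in the sum of the positive weight spaces of a one-parameter subgroup of $\SL(V)$. Elementary Lagrangians are unstable.
\item $H$ is the pull-back of the hyperplane class of $\mP(V)$.
\item Our surfaces $S$ carry a $2$-torsion line bundle $\sigma$. The associated \'etale double cover is $\Sigma$, with involution $\iota$.
\item On the symmetric product $C^{(d)}$ of a curve of genus $g$ we use the classes $x,\theta$ of \cite{ACGH}. One has $x^{d-i}\theta^i=g!/(g-i)!$ and $K\equiv\theta+(g-d-1)x$. The tautological bundle of a line bundle of degree $n$ has $c_1=\theta+(n-g-d+1)x$.
\end{enumerate}

\section{Three families of degeneracy loci}\label{three}

\subsection{EPW surfaces}
Let $M$ be a symmetric matrix of functions on a smooth fivefold $P$, and let $Y$ be the scheme where it has corank $\ge2$. Every component of $Y$ has dimension $\geq2$. We call $y\in Y$ \emph{transverse} if $R_y=\ker M(y)$ has dimension $2$ and $dM\colon T_yP\to\Sym^2R_y^\vee$ is onto. This is equivalent to $Y$ being smooth of dimension $2$ at $y$.

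In our examples $M$ is given locally, $K_P=-6H$, and $\det M$ is a section of $6H$. On the transverse locus the normal bundle is $\Sym^2R^\vee$, and the nondegenerate form induced by $M$ modulo $R$ gives $2\det R^\vee=6H$. By adjunction
\begin{equation}\label{canon}
K_Y=\det R^\vee=3H+\sigma,\qquad 2\sigma=0.
\end{equation}

Let $A\subset\bw3V$ be Lagrangian. Locally on $P=\mP(V)$, the space $F_v$ is the graph of a quadratic form on $A$ with kernel $A\cap F_v$. We write $Y_A$ for the corank $\ge2$ scheme. The derivative in the direction $w$, restricted to the kernel, is
\begin{equation}\label{deriv}
v\wedge\alpha\mapsto v\wedge w\wedge\alpha\wedge\alpha .
\end{equation}
A point $v$ is transverse if and only if $A\cap F_v$ has dimension $2$ and contains no decomposable vector; see \cite[\S1]{OG2}. If $A$ contains a decomposable vector $W$, then $Y_A$ meets $\mP(W)$, in a sextic curve or in the whole plane; see \cite[\S1]{F}.

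So $Y_A$ is everywhere transverse exactly when $A$ has no decomposable vector and $\dim A\cap F_v\le2$ for all $v$. These $A$ form a dense open subset of the Lagrangian Grassmannian. For them $Y_A$ is a smooth connected surface of degree $40$, and the sextic $X_A=\{\det M=0\}$ has transversal $A_1$ singularities along $Y_A$ and is smooth elsewhere \cite{OG1}. From now on \emph{EPW surface} means such a smooth $Y_A$.

\subsection{Quartic surfaces and plane sextics}
Let $k\in\{2,3\}$, let $E$ have dimension $6-k$, and let $\mG$ be the Grassmannian of $2$-dimensional subspaces $\ell\subset E$, with tautological bundle $\sL$. Put $V=\bw2E$ if $k=2$ and $V=\Sym^2E^\vee$ if $k=3$. Then $\mG\subset\mP(V)$ is a quadric or a Veronese surface, and there is a Lagrangian splitting
$$\bw3V=A_k\oplus A_k',\qquad A_k=\Sym^kE,\quad A'_k=\Sym^kE^\vee .$$
The vector $p^k\in A_k$ is the plane spanned by the $\ell\in\mG$ containing $p$. The cubes in $A'_3$ are the tangent planes of $\mG$; see \cite[\S1.5]{OG2}. Checking one point of each $\SL(E)$-orbit gives
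\begin{equation}\label{special}
A_k\cap F_\ell=\Sym^k\ell\quad(\ell\in\mG),\qquad \dim A_k\cap F_v\le1\quad(v\notin\mG).
\end{equation}

\begin{thm}[Morin \cite{M}; see \cite{OG3}]\label{morin}
An irreducible family of pairwise incident planes of $\mP^5$ lies either in an elementary Lagrangian or, for a suitable identification of $V$, in the set of squares of $A_2$, of cubes of $A_3$, or of cubes of $A_3'$.
\end{thm}

The theorem applies to any irreducible family of decomposable vectors in an isotropic subspace. Note that the last three sets contain no lines, and the last two contain no conics.

Let $I_\ell$ be the kernel of the multiplication $\Sym^2(\Sym^k\ell^\vee)\to\Sym^{2k}\ell^\vee$. It consists of the quadrics through a conic or a twisted cubic, so its nonzero elements have corank $\le1$. The quadrics \eqref{deriv} vanish on decomposable vectors, and define a nonzero map $N_{\mG/\mP(V)}\to I$. This is an isomorphism, because both bundles are homogeneous and irreducible.

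For $0\ne f\in\Sym^{2k}E^\vee$ we define
$$P_f=\{(\ell,M)\mid M\in\Sym^2(\Sym^k\ell^\vee)\text{ has product }f|_\ell\}.$$
This is an affine bundle under $I$. Hence $K_{P_f}=-6H$, and the corank $\geq2$ scheme $Y_f\subset P_f$ is finite over $\mG$. For $k=2$ its points are the $M=q\otimes q$ with $q^2=f|_\ell$. For $k=3$ they are the symmetric products $M=g\cdot g'$ with $gg'=f|_\ell$.

\begin{lem}\label{transv}
A point of corank $2$ is transverse if and only if $\{f=0\}$ is smooth at every $p$ such that $p^k\in R$. The scheme $Y_f$ is everywhere transverse if and only if $\{f=0\}$ is a smooth quartic without lines, or a smooth sextic without tritangents.
\end{lem}
\begin{proof}
Let $\Xi\subset\mP(\ell)$ be the base scheme of $R^\perp$, which is $\langle q\rangle$ or $\langle g,g'\rangle$. It has length $\le2$. The cokernel of $I_\ell\to\Sym^2R^\vee$ is
$$\Sym^{2k}\ell^\vee/(R^\perp\cdot\Sym^k\ell^\vee)=H^0(\sO_\Xi(2k)).$$
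A tangent vector $\varphi\in\Hom(\ell,E/\ell)$ to $\mG$ contributes $p\mapsto df_p(\varphi(p))$. These elements span if and only if $df\neq0$ along $\Xi$.

Corank $\ge3$ occurs exactly over the lines of the quartic, or over the tritangents of the sextic. Finally, if $f$ is singular at $p$, some point of $Y_f$ has $p^k\in\ker M$. For $k=3$ take any line through $p$ and share the double root between $g$ and $g'$. For $k=2$ take a line through $p$ on which the residual quadratic factor is a square.
\end{proof}

In the transverse case $Y_f$ is the surface of bitangents or of triads. Since $\sigma=\det R^\perp$, the cover $\Sigma$ consists in choosing the sign of $q$, or the order of $g,g'$.

\subsection{The degeneration}\label{degen}
We regard $f$ as a quadratic form on $A_k$ through the equivariant inclusion $\Sym^{2k}E^\vee\subset\Sym^2A_k^\vee$, and we call $A(f)\subset A_k\oplus A_k'$ its graph. The complement of $\Sym^{2k}E^\vee$ is the irreducible representation of the quadrics vanishing on all $p^k$. The tangent space to the $\SL(V)$-orbit of $A_k$ is nonzero and consists of such quadrics, so it equals this complement. Therefore
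\begin{equation}\label{slice}
(\gamma,f)\mapsto\gamma A(f),\quad \gamma\in\SL(V),\quad\text{is smooth at }(1,0).
\end{equation}

\begin{prop}\label{family}
Let $f(t)$ be a family of forms over a disc $\Delta$, possibly formal, with $f(0)\ne0$, and let $a\ge1$. There is a smooth family of fivefolds over $\Delta$, with general fibre $\mP(V)$ and central fibre $P_{f(0)}$, containing a corank $\ge2$ scheme $\sY$ which is proper over $\Delta$. The fibres of $\sY$ are $Y_{A(t^af(t))}$ for $t\neq0$ and $Y_{f(0)}$ for $t=0$.
\end{prop}
\begin{proof}
Blow up the ideal $\mathfrak a=(\mathcal I_\mG,t^a)$ of $\mP(V)\times\Delta$. Keep the chart where $t^a$ generates it; its central fibre is $N_{\mG/\mP(V)}$. Near $\mG\times0$ we split a nondegenerate summand off the quadratic form. What remains is a form of size $k+1$ with entries in $\mathfrak a$. Up to sign conventions, it equals $n+t^af(t)|_{\Sym^k\ell}$ modulo $\mathfrak a^2$, where $n\in I_\ell$ is the normal coordinate. After division by $t^a$ it restricts on the central fibre to the tautological form of $P_{f(0)}$.

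At the other points of the exceptional divisor, division by a generator of $\mathfrak a$ gives a nonzero element of $I_\ell$, of corank $\le1$. Together with \eqref{special}, this shows that $\sY$ is closed in the whole blow-up.
\end{proof}

By \eqref{slice} we can choose $f(t)$ so that the general fibre is an EPW surface. Thus every surface of bitangents or of triads is a smooth limit of EPW surfaces, compatibly with $H$ and $\sigma$.

\subsection{The tangent bundle}
Let $S$ belong to one of the three families. Then $R$ is a subbundle of $A\otimes\sO_S$, where $A=A_k$ in the last two cases.

\begin{prop}\label{tangent}
It holds that $T_S\cong R\otimes\sigma$.
\end{prop}
\begin{proof}
For bitangents this is the tangent bundle sequence of \cite{T} and \cite[Proposition 3.15]{W}.

For triads, $\Sigma\subset C^{(3)}$ is the divisor of collinear triples. The Abel--Jacobi map identifies the tangent space of $C^{(3)}$ at $D=\{g=0\}$ with $g^\perp\subset\Sym^3\ell\subset\Sym^3E=H^0(K_C)^\vee$. The class of $D+D'$ is constant. Hence $T_\Sigma=g^\perp\cap g'^\perp=R$, and $\iota$ acts by $-1$.

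For an EPW surface, $R_v$ is a pencil of bivectors of constant rank $4$ on $V/v$. Its Kronecker normal form is
$$\langle p_1\wedge n_1+p_2\wedge n_2,\ p_1\wedge n_2+p_2\wedge n_3\rangle ,$$
and by \eqref{deriv} the tangent space of $S$ is $\langle p_1,p_2\rangle$. The normal form shows that $R=T_S\otimes\tau$ for a line bundle $\tau$, and that the map $R\to T_S\otimes N_S(-3H)$ comes from an isomorphism $\Sym^2T_S(K_S+\tau)\cong N_S(-3H)$. Taking determinants we get $2\tau=0$ and $3\tau=K_S-3H=\sigma$.
\end{proof}

\begin{thm}\label{positive}
$K_S$ is very ample and $\Omega^1_S$ is ample.
\end{thm}
\begin{proof}
By \eqref{canon} and Proposition \ref{tangent} it suffices to show that $S\to\operatorname{Gr}(2,A)$ is an embedding and that $\mP(R)\to\mP(A)$ is finite.

In the EPW case, $v$ spans the kernel of $V\to\Hom(R,\bw4V)$. In the other cases $\ell$ is the image of the contraction $R\otimes\Sym^{k-1}E^\vee\to E$, and $M$ is the only element of $\Sym^2R^\perp$ with product $f|_\ell$. These are linear conditions of constant rank, so they recover the point from $R$ over any base. Hence the first map is an embedding.

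An indecomposable vector lies in at most one $F_v$, which settles the second map in the EPW case. In the other cases a vector of $R$ determines $\ell$ unless it is a power $p^k$, and then $\ell$ is tangent to $\{f=0\}$ at $p$. For $k=3$ this determines $\ell$. For $k=2$ it leaves finitely many bitangents, since $S$ contains no pencil of lines \cite{CZ}.
\end{proof}

\subsection{Topological invariants}
Statements (1) and (2) below are essentially due to Welters.

\begin{prop}\label{top}
Let $S$ be any smooth deformation of the surfaces above.
\begin{enumerate}
\item There is a symplectic form $\psi$ on $H^1(\Sigma,\mQ)\cong\mQ^{20}$ such that
$$\int_\Sigma\alpha_1\alpha_2\alpha_3\alpha_4=2\operatorname{Pf}\bigl(\psi(\alpha_i,\alpha_j)\bigr),\qquad\int_\Sigma K_\Sigma\,\alpha_1\alpha_2=36\,\psi(\alpha_1,\alpha_2).$$
\item $\bw2H^1(\Sigma,\mQ)\to H^2(S,\mQ)$ is an isomorphism. Hence $S$ has no rational curves, independent holomorphic $1$-forms on $\Sigma$ have nonzero wedge product, and $\Sigma$ dominates no curve of genus $\geq2$.
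\item The bundles $\sigma$ and $H$ are determined by the abstract surface $S$.
\end{enumerate}
\end{prop}
\begin{proof}
We know that $H_1(\Sigma,\mZ)\cong\mZ^{20}$; see \cite{W} and \cite[Proposition 2.5]{DK2}. The involution acts on it by $-1$, since $q(S)=0$.

We check (1) on a surface of triads. There $\Sigma\subset C^{(3)}$ has class $\theta-6x$. So $K_\Sigma\equiv2\theta$, and the class of $\Sigma$ in the Jacobian is $\theta^8/7!-6\,\theta^8/8!=2\,\theta^8/8!$. Take for $\psi$ the intersection form of $C$.

By (1) the cup product pairing on $\bw2H^1(\Sigma,\mQ)$ is nondegenerate. Since $b_2(S)=190$, (2) follows. A rational curve would lift to $\Sigma$ and be orthogonal to all of $H^2(S,\mQ)$.

The quotient of $\pi_1(S)$ by the commutator subgroup of $\pi_1(\Sigma)$ is $\mZ^{20}\rtimes\{\pm1\}$, so $H_1(S,\mZ)=(\mZ/2)^{21}$. Every subgroup of index $2$ of this quotient, other than $\mZ^{20}$, has abelianisation $(\mZ/2)^{21}$ too. So $\Sigma$ is the only \'etale double cover with $H_1\cong\mZ^{20}$. Finally $3H=K_S+\sigma$, and $\operatorname{Pic}(S)$ has no $3$-torsion.
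\end{proof}

\section{Infinitesimal deformations and the period map}\label{inf}

By Proposition \ref{top}(2), a class lies in the kernel of \eqref{cup} if and only if its cup product with $H^0(\Sigma,\Omega^1_\Sigma)$ vanishes. The inclusion $T_S\subset A\otimes\sigma$ induces
$$\kappa\colon H^1(S,T_S)\to A\otimes H^1(S,\sigma),$$
whose components are cup products with $1$-forms of $\Sigma$. So iTp holds whenever $\kappa$ is injective, in particular when $H^0((A/R)\otimes\sigma)=0$.

\subsection{EPW surfaces}

\begin{thm}\label{epw}
Every EPW surface $S=Y_A$ satisfies iTp and has a smooth Kuranishi space of dimension $20$. Moreover $h^0(H)=6$, the spaces $R_v$ span $A$, and $X_A$ is the only sextic singular along $S$.
\end{thm}
\begin{proof}
Let $F=\Omega^3(3)$ be the bundle on $\mP(V)$ with fibres $F_v$, so that $F^\vee=\Omega^2(3)$. The blow-up of $X_A$ along $S$ is
$$\hat X=\{(v,a)\in\mP(V)\times\mP(A)\mid a\in F_v\},$$
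the zero locus of a regular section of $F^\vee(\zeta)$, where $\zeta$ is the hyperplane class of $\mP(A)$. The exceptional divisor $\mP(R)$ is cut by the determinant of $F_v/a\to(A/a)^\vee$, so it has class $6H-2\zeta$. By the Koszul complex, for $m\ge1$ the derived direct image of $\sO_{\hat X}(m\zeta)$ on $\mP(V)$ is
$$\Sym^m[F\to A^\vee\otimes\sO]\simeq\Sym^m[A\otimes\sO\to F^\vee].$$
For $m=2$ it equals $\mathcal I(6)$, where $\mathcal I$ is the ideal of $S$ in $X_A$.

\emph{Cohomology.} We apply Bott's theorem. The bundles $F$ and $\bw2F$ are acyclic, so $H^0(2\zeta)=\Sym^2A^\vee$. The bundles $(\bw jF)(-6)$ have cohomology only in degree $5$, so $H^0(4\zeta-6H)=0$. Now $4\zeta-6H=2\zeta-\mP(R)=6H-2\mP(R)$. Hence $\Sym^2A^\vee$ injects into $H^0(\Sym^2R^\vee)=H^0(N_S)$, and the last two claims follow.

Next we use the second complex and the splitting $\Sym^2F^\vee=(\mathbb S_{2,2}\Omega^1\oplus\Omega^4)(6)$. The bundle $\mathbb S_{2,2}\Omega^1(m)$ is acyclic for $m=1$. For $m=2,3$ its only cohomology is $H^2=\bw mV^\vee$. Since $H^i(S,mH)=H^{i+1}(\mathcal I(m))$ for $i=1,2$, we obtain
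$$h^0(H)=6,\quad H^2(2H)=0,\quad H^1(2H)=\bw2V^\vee,\quad H^1(3H)=\operatorname{coker}(A\to\bw3V^\vee).$$
The last map is the restriction of an $\SL(V)$-equivariant map on $\bw3V$. It is nonzero because $h^1(3H)=h^1(\sigma)=10$. So $H^1(3H)=A^\vee$.

Likewise the multiplication $V^\vee\otimes H^2(\mathbb S_{2,2}\Omega^1(2))\to H^2(\mathbb S_{2,2}\Omega^1(3))$ is a multiple of the wedge product. It is nonzero, because the restriction of $\mathbb S_{2,2}\Omega^1(3)$ to a hyperplane has $h^2=10<20$. By Serre duality
$$H^0(\sigma+H)=0,\qquad H^1(\sigma)=A,\qquad H^1(\sigma+H)=\bw2V,$$
and multiplication by $V^\vee$ is contraction.

\emph{Lower bound.} The Euler sequence gives $H^0(T_{\mP(V)}|_S)=\mathfrak{sl}(V)$, and this injects into $H^0(N_S)$. So moving $A$ gives a family whose Kodaira--Spencer map embeds $\Sym^2A^\vee/\mathfrak{sl}(V)$, of dimension $20$, into $H^1(T_S)$.

\emph{Upper bound.} Wedge product with $v$ embeds $(A/R)\otimes\sigma$ into $\bw4V\otimes\sO_S(\sigma+H)$. So $\kappa$ is injective, and its image in $A\otimes A$ is killed by
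$$\bw3V\otimes\bw3V\to\bw4V\otimes\bw2V,\qquad a\otimes b\mapsto\sum_i(e_i\wedge a)\otimes(e_i^\vee\lrcorner\, b).$$
The kernel of this map is $\mathbb S_{2,2,2}V$, the span of the squares of the decomposable vectors. The quadrics $a\mapsto a\wedge\gamma a$, with $\gamma\in\mathfrak{sl}(V)$, vanish on those vectors. So the image of $\kappa$ lies in the annihilator of $\mathfrak{sl}(V)$ in $\Sym^2A$, which has dimension $20$.
\end{proof}

By \S\ref{degen}, the Kuranishi spaces in the other two families have dimension $\ge20$. They are therefore smooth as soon as $h^1(T_S)\le20$.

\subsection{Surfaces of triads}

\begin{thm}\label{triads}
Every surface of triads satisfies iTp and has a smooth Kuranishi space of dimension $20$.
\end{thm}
\begin{proof}
Here twists refer to $\sO(1)$ on $\mG=\mP^2$. The fibre of $\Sigma$ over $\ell$ is cut on the cone of tensors $g\otimes g'$ by the seven affine linear equations $gg'=f|_\ell$. The cone is Cohen--Macaulay of dimension $7$, and the linear parts of the equations vanish on it only at the origin. So the direct image of $\sO_\Sigma$, filtered by degree, has as associated graded algebra a homogeneous quotient of the symmetric algebra of
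$$\Sym^4\sL(-1)\oplus\Sym^2\sL(-2)\oplus\sO(-3).$$
In particular the direct image of $\sigma$ is filtered by one copy of $\Sym^4\sL(-1)$ and by bundles $\Sym^a\sL(m)$ with $m\le-2$. The sequences
$$0\to\Sym^a\sL(m)\to\Sym^aE\otimes\sO(m)\to\Sym^{a-1}E\otimes\sO(m+1)\to0$$
show that $H^1(\Sym^a\sL(m))=0$ for $m\leq-2$, and give
$$H^0(S,\sigma(1))=0,\qquad h^1(S,\Sym^3\sL\otimes\sigma)\le h^1(\mG,\Sym^7\sL(-1))=28 .$$

Let $\sN=g^\perp/R$ be the normal bundle of $\Sigma$ in $C^{(3)}$. On $\Sigma$ we have
$$0\to T_\Sigma\to\Sym^3\sL\to\sN\oplus\iota^*\sN\to0,$$
and $g\otimes g'$ trivialises $\sN\otimes\iota^*\sN$. So $\sN\cdot H=0$, while $\sN^2=(\theta-6x)^3=-36$. Hence $H^0(\sN)=0$. As $A_3/\Sym^3\sL=\Sym^2E\otimes\sO(1)$, we get $H^0((A_3/R)\otimes\sigma)=0$, which proves iTp.

Moreover $H^1(S,T_S)$ is the kernel of the map $\rho$ from the anti-invariant part of $H^1(\Sigma,\Sym^3\sL)$ to $H^1(\sN\oplus\iota^*\sN)$. It remains to show that $\operatorname{rk}\rho\ge8$. A first order deformation $C_\epsilon$ of $C$ gives a class $\eta\in H^1(\Sigma,g^\perp)$. Its image $o\in H^1(\sN)$ is the obstruction to extending the divisor $\Sigma$ to $C_\epsilon^{(3)}$, and $\rho(\eta-\iota^*\eta)=(o,-\iota^*o)$.

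Suppose that $o=0$. For general points $a,b$ of $C_\epsilon$, the extended divisor cuts a divisor $D_{a,b}$ on $a+b+C_\epsilon$. The class of $a+b+D_{a,b}$ defines a morphism $C_\epsilon\times C_\epsilon\to\operatorname{Pic}(C_\epsilon)$. It is constant on the closed fibre, hence constant. So the net of line sections extends, and $C_\epsilon$ is a plane sextic. Thus $C_\epsilon\mapsto o$ has rank at least $27-19=8$.
\end{proof}

\subsection{Surfaces of bitangents}

\begin{thm}\label{bit}
Every surface of bitangents has a smooth Kuranishi space of dimension $20$, and the kernel of \eqref{cup} is $\mC\xi$. Every neighbourhood of the origin of the Kuranishi space contains two non-isomorphic surfaces with the same periods.
\end{thm}
\begin{proof}
By \cite{CZ} we have $h^1(T_S)=20$, and $\xi\ne0$ lies in the kernel. Let $Q$ be the double solid branched along the quartic. The Abel--Jacobi map identifies the variations of Hodge structure on $H^1(\Sigma)$ and $H^3(Q)$ \cite[Theorem 4.1]{W}. The derivative of the latter is the multiplication $\mathsf R_4\to\Hom(\mathsf R_2,\mathsf R_6)$ in the Jacobian ring $\mathsf R$ of the quartic, which is injective by Macaulay's theorem. So \eqref{cup} has rank exactly $19$.

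It suffices to prove the last claim for a very general quartic $f$. The vanishing cycles of the nodal double solids are conjugate and span $H^3(Q,\mQ)$, so the monodromy is Zariski dense in the symplectic group \cite[\S4.4]{De}. Hence the only automorphisms of the Hodge structure $H^1(\Sigma,\mZ)$ are $\pm1$.

Consider the family $S_t=Y_{A(tf)}$ of Proposition \ref{family}. The quadric $\mG$ identifies $V^\vee$ with $V$, and it takes the annihilator $A^\perp\subset\bw3V^\vee$ of a Lagrangian $A$ to the image of $A$ under the Hodge operator. This operator acts by opposite scalars on $A_2$ and $A_2'$. So $A(tf)^\perp=A(-tf)$.

For general $A$ the sextics $X_A$ and $X_{A^\perp}$ are not projectively equivalent \cite{OG1}. By \eqref{slice}, Proposition \ref{top}(3) and Theorem \ref{epw}, it follows that $S_t\not\cong S_{-t}$ for small $t\neq0$.

On the other hand, the double covers of $Y_A$ and $Y_{A^\perp}$ have isomorphic Albanese varieties \cite[Theorem 1.1]{DK2}. By countability, a single element of $\operatorname{GL}_{20}(\mZ)$ takes the Hodge structure $H^1(\Sigma_t)$ to $H^1(\Sigma_{-t})$ for all $t$. Setting $t=0$ shows that it is $\pm1$. By Proposition \ref{top}(2), $S_t$ and $S_{-t}$ have the same periods.
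\end{proof}

\section{Limits of EPW surfaces}

\subsection{The limit of the tangent bundle theorem}

\begin{thm}\label{closed}
Every point of the closure of the locus of EPW surfaces in the moduli space belongs to one of the three families.
\end{thm}

The proof takes up this section. Choose an arc through the given point whose general member is an EPW surface. After a base change it carries a family of canonical models with a simultaneous resolution. By Proposition \ref{top}(2) the resolved central fibre has no rational curves, so the family is already smooth. We thus have a smooth projective family over $\Delta=\operatorname{Spec}\mC[[t]]$, with central fibre $S$ and generic fibre $Y_A$, where $A$ is defined over $\mC((t))$. The bundles $H$ and $\sigma$ extend, and $K_S=3H+\sigma$ is ample.

The direct image of $\Omega^1\otimes\sigma$ on $\Delta$ is free and commutes with base change. On the generic fibre, Proposition \ref{tangent} gives a vector of $H^0(\Omega^1\otimes\sigma)\otimes\bw3V$ whose values span $A$. This vector is $\SL(V)$-semistable. Indeed a sum of positive weight spaces is isotropic and spanned by decomposable vectors, so it cannot contain $A$. We apply semistable reduction \cite[Proposition 2.1]{Sh}. After a base change, a change of basis of $V$ over $\mC((t))$ and a rescaling, the vector specialises to
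$$0\neq\omega\in H^0(\Sigma,\Omega^1_\Sigma)\otimes\bw3V\quad\text{with closed $\SL(V)$-orbit.}$$

Put $R_s=\omega(T_s\Sigma)$, and let $B$ be the span of the $R_s$. Then $B$ is not unstable, and it lies in the limit $A_0$ of $A$. The embedding of the generic fibre specialises to a rational map $v\colon S\dashrightarrow\mP(V)$ given by sections of $H$. We have
$$d\omega=0,\qquad v\wedge\omega=0,\qquad\iota^*\omega=-\omega.$$
Let $Z$ be the closure of the image of $v$. From now on $s$ is a general point of $\Sigma$.

We shall use two kinds of \emph{models} $\sY\to\Delta$ of the generic fibre. The first is $Y_A\subset\mP(V)\times\Delta$. The second is available when $A_0=A_k$. Then by \eqref{slice} we may assume that $A=A(t^af(t))$ with $f=f(0)\ne0$, and we take the family of Proposition \ref{family}. Let $Y$ be the central fibre of a model. By properness $v$ lifts to $j\colon S\dashrightarrow Y$, and $R_s\subset\ker M(j(s))$. Our aim is to find a model in which $j(s)$ is transverse.

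\begin{lem}\label{span}
\begin{enumerate}
\item If $\omega$ has rank $\le1$ modulo a subspace $B'\subset B$, then $\dim B/B'\le1$.
\item Let $\Phi$ be a component of a general fibre of a rational map from $\Sigma$ onto a curve. Then $\omega(T_\Phi)$ spans a subspace of codimension $\le1$ of $B$, and the $R_s$ with $s\in\Phi$ span $B$.
\item $\dim B\ge3$, $\dim R_s=2$, and $Z$ is a surface.
\end{enumerate}
\end{lem}
\begin{proof}
The space $B^\vee$ embeds in $H^0(\Omega^1_\Sigma)$, so (1) follows from Proposition \ref{top}(2). A form which restricts to zero on $\Phi$ comes from the base of the Stein factorisation, which has genus $\le1$. If it is nonzero, it does not vanish at a general point of $\Phi$. This gives (2).

If $\dim B\le2$ or $\dim R_s\le 1$, then (1) gives $B=R_s\subset F_{v(s)}$. If $\dim Z\leq 1$, then again $B\subset F_{v(s)}$, by (2). But $F_{v(s)}$ is unstable.
\end{proof}

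Choose local coordinates $x,y$ on $\Sigma$, with derivations $\partial_1,\partial_2$, and lift $v$ to $V$. Put
$$p_i=\partial_iv,\qquad U=\langle v,p_1,p_2\rangle,\qquad\Pi=U/v,\qquad N=V/U .$$
Let $\II_{ij}\in N$ be the class of $\partial_i\partial_jv$; this is the second fundamental form of $Z$. A vector of $v\wedge U\wedge V$ can be written as $v\wedge(p_1\wedge m_1+p_2\wedge m_2)$. We call $(m_1,m_2)\in\Pi\otimes N$ its \emph{symbol}. The symbol determines the vector modulo $\bw3U$.

\begin{lem}\label{local}
We have $R_s\subset v\wedge U\wedge V$, and $Z$ is not a plane. The symbol of $\omega_i=\omega(\partial_i)$ is $(h_{i2},-h_{i1})$ for a tensor $h\colon\Sym^2\Pi\to N$ such that
\begin{equation}\label{codazzi}
\II_{11}\wedge h_{22}-2\,\II_{12}\wedge h_{12}+\II_{22}\wedge h_{11}=0 .
\end{equation}
The rank of $h$ is $2$ or $3$. If it is $3$, then $R_s$ contains no decomposable vector. If it is $2$ and $uu'$ spans the kernel, then the decomposable vectors of $R_s$ are the multiples of $\omega(u)$ and $\omega(u')$.
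\end{lem}
\begin{proof}
Write $\omega_i=v\wedge\alpha_i$ with $\alpha_i\in\bw2(V/v)$. Differentiating $v\wedge\omega=0$ gives $p_1\wedge\alpha_2=p_2\wedge\alpha_1$. The component in $\Pi\otimes\bw2N$ shows that $\alpha_i\in\Pi\wedge V$. The component in $\bw2\Pi\otimes N$ then gives $h_{12}=h_{21}$. Equation \eqref{codazzi} is the component of $d\omega=0$ in $v\otimes\bw2N$. If $Z$ were a plane, $B$ would lie in $\mT_U$.

The vector $\omega(u)$ is decomposable if and only if $h(u,\partial_1)\wedge h(u,\partial_2)=0$, which gives the last two claims. If $\operatorname{rk}h\le1$, then $B$ is spanned by an irreducible family of lines of decomposable vectors. By Theorem \ref{morin} it would be unstable.
\end{proof}

\subsection{The case of rank two}

\begin{lem}\label{hyper}
There is no dominant rational map $\Sigma\dashrightarrow C^{(2)}$ with $C$ hyperelliptic of genus $g\geq7$.
\end{lem}
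\begin{proof}
Let $d$ be the degree of such a map and $\psi_C$ the intersection form of $C$. On $H^1(C)\subset H^1(\Sigma)$, Proposition \ref{top}(1) gives $2\,\psi\wedge\psi=d\,\psi_C\wedge\psi_C$. So $(\psi-n\psi_C)\wedge(\psi+n\psi_C)=0$, where $d=2n^2$. One factor has rank $\ge6$, and this forces the other to vanish. Thus we may assume $\psi=n\psi_C$. Then $n$ is rational, hence an integer.

Denote again by $x,\theta$ the classes on $\Sigma$ obtained by pulling back to a resolution of the map and pushing down, and put $K=K_\Sigma$. Then $K\theta=36ng$, so $n>0$. Also $x^2\ge d$, so the Hodge index theorem gives $Kx\geq n\sqrt{1440}>37n$. The ramification formula gives
$$720=K^2\ge K\theta+(g-3)Kx\geq400n .$$
So $n=1$ and $d=2$.

The $g^1_2$ is a curve of class $\theta-(g-1)x$ on $C^{(2)}$, so $Kx\le36g/(g-1)\le42$. The index theorem now gives $x^2=2$, so $Kx$ is even. It is also divisible by $3$, since $K=3H$. Hence $Kx=42$ and $g=7$. The effective class $\theta-6x$ then has degree zero, so $\theta\equiv6x$. But $\theta^2=dg(g-1)=84$, whereas $36x^2=72$.
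\end{proof}

\begin{prop}\label{ranktwo}
If $\operatorname{rk}h=2$, then $A_0=A_2$ and $j(s)$ is transverse in the second model.
\end{prop}
\begin{proof}
Let $V_5=V_5(s)$ be the preimage in $V$ of the image of $h$. Then $R_s\subset v\wedge\bw2V_5$. Under $\bw3V\cong\bw3V^\vee$, the equation $v^\vee$ of $V_5$ satisfies $v^\vee\wedge\omega=0$. So Lemmas \ref{span} and \ref{local} apply to $v^\vee$ as well. We refer to this as duality.

\smallskip
\emph{Step 1. A decomposable vector $W=W(s)$ of $R_s$ cannot stay in a fixed elementary Lagrangian $L$.} Suppose that it does. By Lemma \ref{span}(1), $B=(B\cap L)\oplus\mC\gamma_0$, and $R_s$ contains a vector congruent to $\gamma_0$ modulo $L$.

Let $L=F_e$. The image of $\gamma_0$ in $\bw3(V/e)$ is divisible by every $v\in Z$. As $Z$ is not a line, this image is decomposable, say equal to $\bw3(V_4/e)$, and $Z\subset\mP(V_4)$. By Lemma \ref{local},
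$$B\subset(\bw2V_4\wedge V)\cap(F_e+\bw3V_4).$$
This space is unstable, with weights $(7,1,1,1,-5,-5)$. The case where $L$ is the third exterior power of a hyperplane is dual.

Let $L=\mT_{W_0}$, so that $\dim W\cap W_0\geq2$. Neither $Z$ nor its dual is a plane, so $v\notin W_0$ and $W_0\not\subset V_5$. Hence $W=\langle v,u_1,u_2\rangle$ with $\langle u_1,u_2\rangle=V_5\cap W_0$.

If $R_s$ has a second decomposable vector $W'$, then $W'\cap W=\mC v$, so $W'$ is complementary to $W_0$. Such a subspace is determined by its Pl\"ucker point modulo $L$. So $W'$ is constant and $Z$ is a plane, which is false.

Otherwise $R_s=\langle W,\,v\wedge(u_1\wedge e_1+u_2\wedge e_2)\rangle$, where $v,e_1,e_2$ is a basis of $V/W_0$. The class of the second vector modulo $L$ determines the line $\mC v\subset V/W_0$, which is therefore constant. Then $U\subset(W_0+\mC v)\cap V_5=W$. So $W$ has symbol zero and $\operatorname{rk}h\le1$. This proves Step 1.

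By Theorem \ref{morin} it follows that
\begin{equation}\label{noline}
W(s)\text{ lies on no line of decomposable vectors of }\mP(B).
\end{equation}

\emph{Step 2. The kernel of $h$ is not a square.} Otherwise choose coordinates with $h_{11}=0$. Then $W=\omega_1$ is decomposable and contains $p_1$. The vector $\omega_2\in\mT_W$ defines an invertible element of $\Hom(W/v,V_5/W)$. Since $p_1\in W$ we have $v\wedge\partial_1W=0$, and dually $\partial_1W\in\bw3V_5$. So $\partial_1W\in B$ also defines an element of $\Hom(W/v,V_5/W)$.

By \eqref{noline} no combination of these two matrices has rank one. Hence $\partial_1W\equiv\mu\,\omega_2$ modulo $W$. Now $\partial_1\omega_2=\partial_2W$ lies in $\mT_W$. But the class of $\partial_1\omega_2$ modulo $\mT_W$ is the second fundamental form of the Grassmannian evaluated on $(\partial_1W,\omega_2)$, that is, $2\mu\det\omega_2$. So $\mu=0$.

Thus the point $[W]$, which is not constant, is constant along the integral curves of $\partial_1$. These curves are therefore algebraic, and on each of them $\omega(\partial_1)$ spans a line. This contradicts Lemma \ref{span}(2),(3).

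\smallskip
\emph{Step 3.} We can now choose coordinates with $h_{12}=0$. Then $W_i=\omega_i$ are decomposable, $W_1\cap W_2=\mC v$, and
$$\Gamma:=\partial_2W_1=\partial_1W_2\in B\cap\mT_{W_1}\cap\mT_{W_2}\subset(W_1/v)\otimes(W_2/v).$$
By \eqref{noline}, $\Gamma$ does not have rank one.

Suppose that $\Gamma=0$. Let $\Sigma'\to\Sigma$ be the cover, of degree $\leq2$, on which the two directions are distinguished. The nonconstant maps $[W_1]$ and $[W_2]$ depend on $x$ alone and on $y$ alone. So they define fibrations $\Sigma'\dashrightarrow C_i$ with connected fibres. The closed forms $W_1dx$ and $W_2dy$ descend to $C_1$ and $C_2$. They are holomorphic there, because $\Sigma'$ dominates $C_1\times C_2$ and their sum is holomorphic. As $[W_i]$ is not constant, $g(C_i)\ge2$, so $\Sigma'\neq\Sigma$.

The deck involution then identifies $C_1$ and $C_2$ with one curve $C$, and $\Sigma$ dominates $C^{(2)}$. The involution $\iota$ preserves the pair of foliations. It therefore induces an automorphism of $C$ acting by $-1$ on $H^0(K_C)$, so $C$ is hyperelliptic.

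The irreducible curve $[W_1]$ spans $B$. By Theorem \ref{morin} it is the Veronese image of a curve of $\mP^3$ or of $\mP^2$. This curve is nondegenerate, since a plane of $\mP^3$ or a line of $\mP^2$ gives an elementary family. So it imposes at least $7$ conditions on quadrics, respectively on cubics. Hence $g(C)\ge\dim B\ge7$, against Lemma \ref{hyper}.

\smallskip
\emph{Step 4.} So $\Gamma$ has rank two, and the decomposable vectors of $\langle W_1,W_2,\Gamma\rangle$ form a smooth conic. These conics sweep out an irreducible variety spanning $B$. By Theorem \ref{morin} we get $B\subset A_2$ and $\langle W_1,W_2,\Gamma\rangle=\Sym^2\ell$, with $\ell=v(s)\in\mG$. Since $Z$ is not a plane, the lines $\ell$ fill $\mP^3$. No quadric contains all of them, so $B=A_2=A_0$.

In the second model, $j(s)=(\ell,q\otimes q)$ with $q\ne0$. Write $W_1=p^2$ and $W_2=p'^2$; then $p,p'$ are the two distinct zeros of $q$. As $\Gamma$ is a nonzero multiple of $pp'$, the vector $\partial_2p$ is a nonzero multiple of $p'$. So $\ell$ is tangent at $p$ to the locus described by $p$. The lines $\ell$ fill $\mP^3$, so this locus is a surface and is not a plane.

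If $f$ were singular along this surface, $f$ would be the square of a quadric tangent to $\ell$, and $q$ would have a double root. So $f$ is smooth at $p$, and likewise at $p'$. We conclude by Lemma \ref{transv}.
\end{proof}

\subsection{The case of rank three}
Assume that $\operatorname{rk}h=3$, and put $J_s=A_0\cap F_{v(s)}\supset R_s$. If $\dim J_s=2$, then $j(s)$ is transverse in the first model. So in this subsection we assume $\dim J_s\geq3$.

\begin{lem}\label{notruled}
$Z$ is not ruled and does not lie in a $\mP^3$.
\end{lem}
\begin{proof}
Otherwise the spaces $U$ lie in a fixed $V_4$ of dimension $4$, along a ruling or everywhere. By Lemmas \ref{span}(2) and \ref{local}, $B\subset\bw2V_4\wedge V$. So $\omega$ has a limit under the subgroup with weights $(1,1,1,1,-2,-2)$. The orbit of $\omega$ is closed, so a conjugate of this subgroup fixes $B$ pointwise.

Since $R_s$ determines $v(s)$, the surface $Z$ lies in an eigenspace, of weight $w$ say, and so does $U$. The $h_{ij}$ span $N$, so $N$ has the single weight $-2w$. The trace is $3w-6w=0$. Hence the subgroup is trivial, a contradiction.
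\end{proof}

We shall use the following theorem of C. Segre \cite{Se}; compare \cite{GH}. \emph{Let $Z\subset\mP^5$ be a surface whose second fundamental form has rank $3$. Suppose that all its tangent directions are principal, that is,
\begin{equation}\label{segre}
v\wedge v'\wedge v''\wedge v'''\wedge w\wedge w'=0
\end{equation}
for every arc $v(x)$ on the cone over $Z$ and every tangent field $w(x)\in U$ along it. Then $Z$ is a Veronese surface.}

\begin{prop}\label{veronese}
$Z$ is a Veronese surface $\mG$, and $B\subset A_3$.
\end{prop}
\begin{proof}
Local sections of $J$ and all their derivatives lie in $A_0$, so they are mutually orthogonal. For $\gamma=v\wedge\alpha$ in $J$, the equations $\gamma\wedge\partial_i\omega_j=0$ say that the image of $\alpha$ in $\bw2N$ is orthogonal to all the $h_{ij}$. So $J\subset v\wedge U\wedge V$. Let $\bar R\subset\bar J\subset\Pi\otimes N$ be the spaces of symbols.

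Write $[\ ,\ ,\ ]$ for the determinant on $N$. If $\gamma,\delta\in J$ have symbols $(m_1,m_2)$ and $(n_1,n_2)$, then $\partial_i\gamma\wedge\partial_i\delta=0$ reads, for $i=1,2$,
\begin{align}
[\II_{11},m_1,n_2]+[\II_{11},m_2,n_1]+2[\II_{12},m_2,n_2]&=0,\label{E1}\\
[\II_{22},m_1,n_2]+[\II_{22},m_2,n_1]+2[\II_{12},m_1,n_1]&=0.\label{E2}
\end{align}

\emph{Step 1. $\bar J\neq\bar R$.} Otherwise $J=R\oplus\bw3U$. The derivative $\partial_i(v\wedge p_1\wedge p_2)$ lies in $A_0\cap F_v=J$ and has symbol $(\II_{i2},-\II_{i1})$. Since $h_{11},h_{12},h_{22}$ are independent, this forces $\II=\lambda h$, and $\lambda\ne0$ because $Z$ is not a plane. So, for a rational section $u$ of $\bw3U$, we can write $\omega=d(\mu u)+\eta u$ with a rational function $\mu$ and a rational $1$-form $\eta$. Closedness gives $\eta\wedge du\equiv0$ modulo $u$, so $\eta=0$. Then the holomorphic form $\omega$ is exact, hence zero, which is false.

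\smallskip
\emph{Step 2. $\operatorname{rk}\II=3$.} A surface with $\operatorname{rk}\II\le1$ is developable or lies in a $\mP^3$ \cite{GH}. By Lemma \ref{notruled} we only have to exclude rank $2$.

Suppose first that $\II_{12}=0$ in suitable coordinates, and put $e_i=\II_{ii}$. By \eqref{codazzi}, $h_{11}$ and $h_{22}$ lie in $\langle e_1,e_2\rangle$, so $h_{12}$ does not. Modulo $\bar R$, any symbol of $\bar J$ then has $m_1,m_2\in\langle e_1,e_2\rangle$. Apply \eqref{E1} and \eqref{E2} with $\delta=\omega_1,\omega_2$. We get $[e_i,m_j,h_{12}]=0$ for all $i,j$. So $m_1=m_2=0$, against Step 1.

Otherwise we can choose coordinates with $\II_{11}=0$. Then $\partial_1^2v\equiv\alpha p_2$ modulo $\langle v,p_1\rangle$, and $\alpha\neq0$ since $Z$ is not ruled. Put $e_1=\II_{12}$, $e_2=\II_{22}$ and $N'=\langle e_1,e_2\rangle$. By \eqref{codazzi}, $h_{11}$ and $h_{12}$ span $N'$. By \eqref{E1}, every symbol of $\bar J$ has $m_2\in N'$. If also $m_1\in N'$, then \eqref{E2} with $\delta=\omega_2$ gives
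\begin{equation}\label{star}
2e_1\wedge m_1+e_2\wedge m_2=0 .
\end{equation}
By Step 1, $J$ has a section $\gamma=v\wedge p_1\wedge m$ with $m\ne0$ in $N$. Its derivative $\partial_1\gamma$ lies in $A_0\cap F_v=J$ and has $m_2=\alpha m$. So $m\in N'$, and by \eqref{star} we may take $m=\partial_1\partial_2v+\lambda p_2$. The symbol of $\partial_1\gamma$ is then $(\alpha e_2+\beta e_1,\alpha e_1)$ for some $\beta$. Now \eqref{star} gives $\alpha\,e_1\wedge e_2=0$, a contradiction.

\smallskip
\emph{Step 3.} Identify $N$ with $\Sym^2\Pi$ by $\II$. Under $\SL(\Pi)$ we have $\Pi\otimes N=\Sym^3\Pi\oplus\Pi$. The pairing $\partial_u\gamma\wedge\partial_u\delta$ is nonzero, skew, equivariant and quadratic in $u$. By Clebsch--Gordan it is, up to a constant,
$$\bigl((c,w),(c',w')\bigr)\mapsto w'\lrcorner\, c-w\lrcorner\, c'.$$
Equation \eqref{codazzi} says that $h=h_4+h_0\in\Sym^4\Pi\oplus\mC$. After rescaling these components, $\bar R=\{(u\lrcorner\, h_4,\,h_0u)\mid u\in\Pi\}$. If $h_0\ne0$, then $\bar R$ is its own orthogonal, against Step 1. So $h_0=0$. The orthogonal of $\bar R$ is then $\Sym^3\Pi$, because $u\mapsto u\lrcorner\, h_4$ is injective. Thus $\bar J\subset\Sym^3\Pi$, with codimension $\le1$.

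\smallskip
\emph{Step 4.} It follows that along a general arc $v(x)$ there is a section $\gamma$ of $J$ with symbol proportional to $(v')^2w$, where the tangent field $w$ is independent of $v'$. Explicitly,
$$\gamma=v\wedge w\wedge v''+2\,v\wedge v'\wedge w'+\lambda\,v\wedge v'\wedge w .$$
Omitting the wedge signs, we compute
\begin{align*}
\gamma'&=-v'v''w-vv'''w+vv''w'+2vv'w''+\lambda(vv''w+vv'w')+\lambda'vv'w,\\
\gamma''&=-2v'v'''w+\lambda v'v''w+\cdots,
\end{align*}
where each omitted term contains $v$ and one of $v',v'',w$. Hence
$$0=\gamma'\wedge\gamma''=-2\,(vv''w')\wedge(v'v'''w).$$
This is \eqref{segre}, a condition which does not depend on the choice of the transversal field $w$. So $Z$ is a Veronese surface $\mG$.

The space $A_3\cap F_v$ is spanned by the planes of the conics through $v$, whose symbols are the cubes in $\Sym^3\Pi$. So $\omega$ is the sum of a form with values in $A_3$ and of a form $\eta u$, where $u\in\bw3U\subset A_3'$. Both are closed, and $\eta=0$ as in Step 1.
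\end{proof}

\begin{prop}\label{rankthree}
We have $A_0=A_3$, and $j(s)$ is transverse in the second model.
\end{prop}
\begin{proof}
Write $v(s)=\ell$, so that $R_s\subset\Sym^3\ell$.

\smallskip
\emph{Step 1. A nonzero cubic $c\in\Sym^3E^\vee$ which annihilates $B$ is irreducible.} Suppose that $c=\lambda q$ with $\lambda$ linear. The contraction $q\lrcorner\,\omega$ is a holomorphic form with values in the moving line $\ell\cap\ker\lambda$ of $E$. Its components have zero wedge products, so they are proportional, and hence they vanish. Thus $R_s$ is the kernel of $q|_\ell$ on $\Sym^3\ell$. This kernel contains a cube, against $\operatorname{rk}h=3$.

\smallskip
\emph{Step 2. If the proposition fails, then in one of the models $\ker M(j(s))=c^\perp\cap\Sym^3\ell$ for a fixed cubic $c$.} Suppose that $A_0\ne A_3$. The image of $A_0$ in $A_3'$ is a nonzero space of cubics annihilating $B$. The image of $F_\ell$ consists of cubics vanishing on $\ell$. By Step 1, $J_s\subset A_3$. Hence $J_s=c^\perp\cap\Sym^3\ell$ for any nonzero $c$ in the first image.

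Suppose that $A_0=A_3$, and use the second model. If $j(s)$ has corank $2$, it is transverse by Lemma \ref{transv}, since $R_s$ contains no cube. Otherwise $f$ is a square on the general line. Then $f=c^2$ and $M(j(s))=c|_\ell\otimes c|_\ell$.

\smallskip
\emph{Step 3. In this situation $\Sigma\dashrightarrow\mG$ has degree $\le8$.} By Step 1 the curve $D=\{c=0\}$ is irreducible and reduced. If $a_1,a_2,a_3$ are its points on $\ell$, the kernel has basis $a_1^3,a_2^3,a_3^3$. In both models the image of $j$ is birational to $\mG$ and has normal space $I_\ell$. This space restricts isomorphically onto the symmetric $3\times3$ matrices with zero diagonal. The $2\times2$ minors of such matrices generate the square of the maximal ideal. So $Y$ has multiplicity $4$ along the image of $j$.

At the generic point of this image, the local ring of the closure of the generic fibre of $\sY$ is a one-dimensional domain in which $t$ has colength $\le 4$. The valuation ring of $S$ dominates it and has the same fraction field. So $\deg(S\dashrightarrow\mG)\le4$.

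\smallskip
\emph{Step 4. The structure of $\Sigma$.} Write locally $\omega=\sum a_i^3\eta_i$. The three vectors $a_i^3$ and their derivatives along $D$ are independent. So $d\omega=0$ says that each term is pulled back from a germ of algebraic $1$-form on $D$.

No $a_i$ is a rational map on $\Sigma$. Otherwise, by degrees, either $S$ would be birational to the ruled surface $\{(a,\ell)\mid a\in D\cap\ell\}$, or $\Sigma$ would be birational to $D\times D$. So the three germs are branches of one algebraic form. Let $C$ be its Riemann surface, of degree $n$ over the normalisation $\tilde D$ of $D$. Since $\iota^*\omega=-\omega$, the degree $n$ is even.

Let $\Sigma'\to\Sigma$ be a connected cover ordering the $a_i$. It has degree $\le48$ over $\mG$ and dominates $C\times C$, which has degree $6n^2$ over $\mG$. So $n=2$.

Write $\mC(C)=\mC(D)(z)$ with $z^2\in\mC(D)$, and let $z_1,z_2,z_3$ be the resulting functions on $\Sigma'$. Any two of them generate an extension of degree $4$ of $\mC(D\times D)$. The product $z_1z_2z_3$ is an anti-invariant function on $\Sigma$. It generates a quadratic extension of $\mC(\mG)$ branched only along lines. The only quadratic extension inside $\mC(D\times D)$ is branched along the dual curve of $D$, so $z_1z_2z_3\notin\mC(D\times D)$. Hence the $z_i$ generate an extension of degree $8$. Therefore $\Sigma$ is birational to the surface of the divisors $c_1+c_2+c_3$ of $C$ lying over line sections of $D$, which has degree $8$ over $\mG$.

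\smallskip
\emph{Step 5. The contradiction.} Let $e\le1$ be the genus of $\tilde D$. Summing over the $c_i$ embeds the anti-invariant holomorphic forms of $C$ into $H^0(\Omega^1_\Sigma)$, because the signs of the $z_i$ can be changed independently. So $g(C)-e\le10$, and $C\to\tilde D$ has at most $22-2e$ branch points. The projection of $\tilde D$ from a general point of the plane has $4+2e$ branch points.

Let $\Lambda$ be the preimage of a general line of $\mG$ on a resolution of $\Sigma\dashrightarrow\mG$. On the eight sheets, a change of one sign contributes $4$ to the ramification of $\Lambda$, and a transposition of two points contributes $2$. The contribution of a product is at most the sum of the contributions. So the total ramification is at most $4(22-2e)+2(4+2e)\le96$. Hence $\Lambda^2=8$ and $K_\Sigma\Lambda\le96-24=72$. Since $72^2<720\cdot8$, this contradicts the Hodge index theorem.
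\end{proof}

\subsection{From one transverse point to the whole surface}
In every case we have found a model in which $j(s)$ is transverse. Let $Y_0\subset Y$ be the closure of the image of $j$. Then $\sY$ is smooth over $\Delta$ at the generic point of $Y_0$. Its local ring there is a discrete valuation ring dominated by that of $S$, so the two are equal. Hence $j\colon S\dashrightarrow Y_0$ is birational.

Since $v$ is given by sections of the ample bundle $H$ on $S$, we have $H^2\cdot Y_0\le40$. Equality holds only if these sections have no base points, and then $j$ is the normalisation of $Y_0$.

\begin{prop}\label{volume}
The map $j$ is an isomorphism onto $Y_0$, and every point of $Y_0$ is transverse.
\end{prop}
\begin{proof}
Let $Y_0^\nu$ be the normalisation. On the transverse locus \eqref{canon} gives an isomorphism $2K\cong6H$. We claim that it extends to
$$2K_{Y_0^\nu}=6H-\Gamma,$$
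where $\Gamma$ is effective and contains every curve lying over the non-transverse locus.

The claim is local, and we may assume that $M$ is a matrix of size $r\geq5$. Add to $M$ a general symmetric matrix with entries in the square of the ideal of $Y_0$. This changes neither the transverse points of $Y_0$ nor the isomorphism. The new corank $\ge2$ scheme $Y'$ has pure dimension $2$.

The variety $\mD$ of symmetric matrices of corank $\geq2$ has the double cover
$$\tilde\mD=\operatorname{Mat}_{(r-2)\times r}/\!\!/\operatorname{SO}(r-2),$$
whose involution fixes exactly the points of corank $\ge3$; compare \cite{DK1}. This cover is factorial and Cohen--Macaulay \cite{HR}, so its dualising sheaf is trivial. Its pull-back $\tilde Y'\to Y'$ is a complete intersection in $P\times\tilde\mD$. Hence $Y'$ is Cohen--Macaulay, and the dualising sheaf of $\tilde Y'$ has a generator $\eta$ given by a residue. The units of $\tilde\mD$ are constant, so $\eta^2$ corresponds under our isomorphism to a local generator of $6H$.

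Normalise a component of $\tilde Y'$ over $Y_0$. By duality for finite maps, its canonical sheaf is $\mathfrak c\,\eta$, where $\mathfrak c$ is the conductor ideal. So $\eta$ has no zeros, and it has a pole along every curve over the singular locus of $\tilde Y'$. Thus $\eta^2$ has no zeros on $Y_0^\nu$. It has a pole along a curve unless, over the general point of that curve, $\tilde Y'$ is smooth and unramified over $Y'$. In that case $Y'$ is smooth there and the point is transverse. This proves the claim.

Pluricanonical forms of $S$ restrict to the smooth locus of $Y_0^\nu$. Therefore
$$360=K_S^2\le\operatorname{vol}(3H-\tfrac12\Gamma)\le9\,H^2\cdot Y_0\le360 .$$
Since $H$ is ample, the middle inequality is strict if $\Gamma\neq0$. So $\Gamma=0$, $S=Y_0^\nu$, and $Y_0$ has only finitely many non-transverse points.

Let $y$ be one of them. As $Y'$ is Cohen--Macaulay, its punctured spectrum at $y$ is connected. It is smooth along $Y_0\setminus y$, so $Y'=Y_0$ near $y$, and this surface is normal by Serre's criterion. It therefore coincides with $S$ and is smooth. So $y$ is transverse after all.
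\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
By Proposition \ref{volume}, $Y_0\cong S$ is a connected component of $Y$. A component of $Y$ of dimension $\geq3$ would meet $Y_0$. This is clear in $\mP^5$. In the second model with $k=2$, the scheme $Y$ injects into the quadric $\mG$, where every divisor is ample. For $k=3$ there is no such component.

So $Y$ has pure dimension $2$. Every component of $\sY$ has dimension $\ge3$, so $Y$ lies in the closure of the generic fibre and is connected. Hence $Y=Y_0$ is everywhere transverse. In the first model $S$ is an EPW surface. In the second it is a surface of bitangents or of triads, by Lemma \ref{transv}.
\end{proof}

\subsection{Proof of the Main Theorem}\label{end}
By \S\ref{degen} and Theorem \ref{closed}, the union of the three families is the closure of the irreducible locus of EPW surfaces, which has dimension $20$. By Theorems \ref{epw}, \ref{triads} and \ref{bit}, at each of its points the moduli space is a finite quotient of a smooth germ of dimension $20$. So this closure is also open, and it equals $\mathfrak M$. The same three theorems and Theorem \ref{positive} give (2) and (3).

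It remains to see that the families are disjoint. The surfaces of bitangents are singled out by the failure of iTp. The bundle $H$ is intrinsic by Proposition \ref{top}(3). On an EPW surface it is very ample with $h^0(H)=6$. On a surface of triads it has six independent sections, the conics of the dual plane, which define a map of degree $10$. So no surface belongs to both families. \qed

\end{document}
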